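\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[center,sc]{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textsc{Random Dictatorship Domains\\ and the Number of Voters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A preference domain is a random dictatorship domain if, for every number of voters, all unanimous and strategy-proof random social choice functions on it are random dictatorships. We prove that on a minimally rich domain this property is decided by the case of two voters. This removes the additional richness condition from the ramification theorem of \citet{CSZ2014}. On arbitrary domains three voters suffice, and we construct a domain on which two do not. We then characterize the minimally rich random dictatorship domains by a condition that can be checked in polynomial time. We also determine which strong connectedness graphs guarantee random dictatorship.
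\end{abstract}

\section{Introduction}

This paper has two aims. The first is to find how many voters must be examined in order to know that the random dictatorship theorem of \citet{G1977} holds on a given preference domain. The second is to use the answer to identify the domains on which that theorem holds.

When preferences are unrestricted, unanimity and strategy-proofness force a deterministic rule to be dictatorial \citep{G1973,S1975}. They force a random rule to choose a voter by a fixed lottery and select her peak \citep{G1977}. On restricted domains the two conclusions come apart: \citet{CSZ2014} exhibit dictatorial domains that admit random rules other than random dictatorships. Random dictatorship domains therefore need their own analysis.

The usual way to prove an impossibility theorem on a restricted domain is to treat two voters and then appeal to a \emph{ramification theorem}, which carries the conclusion to every larger society. For deterministic rules such a theorem holds on every minimally rich domain, that is, whenever each alternative is the peak of some preference \citep{ACS2003}. For random rules, the ramification theorem of \citet{CSZ2014} requires a further richness condition, which is used to pass from two voters to three. To our knowledge it has remained unknown whether that condition is needed.

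We settle this question. Theorem \ref{thm:ram} shows that two voters suffice on every minimally rich domain. It is in fact enough that one alternative be ranked first by some preference and last by another. On an arbitrary domain three voters suffice. Theorem \ref{thm:ex} shows that the latter bound is exact. It constructs a domain on which every unanimous and strategy-proof rule for two voters is a random dictatorship, although this fails for three voters.

The reduction to two voters has two applications. Theorem \ref{thm:char} gives a necessary and sufficient condition for a minimally rich domain to be a random dictatorship domain. One part of the condition concerns how probability can be divided between two peaks. The other is a system of linear inequalities that excludes compromise on a third alternative. Theorem \ref{thm:graph} considers the graph that joins two alternatives when some two preferences differ only by exchanging them at the top. A connected graph guarantees random dictatorship exactly when it has no leaf and has diameter at most two.

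Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} introduces the model. Section \ref{sec:voters} contains the results on the number of voters, Section \ref{sec:char} contains the applications, and Section \ref{sec:conc} concludes. The proofs are in the Appendix.

\subsection{Relation to the Literature}\label{sec:lit}

Reductions to two voters go back to \citet{KM1977}. Induction on the number of voters is also the method of \citet{Sen2001,Sen2011} on the unrestricted domain.

The closest paper is \citet{CSZ2014}. Their induction first identifies a rule at the profiles where two voters agree (their Propositions 4 and 5), and then at all profiles (their Proposition 6). The richness condition, their Definition 18, enters in Proposition 4, the case of three voters. We follow their scheme. In particular, part (i) of Theorem \ref{thm:ram} is due to them for minimally rich domains, and Lemmas \ref{lem:four} and \ref{lem:extend} below adapt their arguments. We prove these lemmas in full because we do not assume minimal richness. The new ingredients on ramification are Lemma \ref{lem:three}, which replaces their Proposition 4, and the construction behind Theorem \ref{thm:ex}. Lemma \ref{lem:three} uses the fact that an alternative is least likely when voters rank it last. \citet{F2026} uses this fact to study mixture representations of strategy-proof rules on domains that contain a shortest path of adjacent swaps between any two of their members.

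\citet{CSZ2014} also obtain sufficient conditions for random dictatorship by strengthening the linked domains of \citet{ACS2003}, and give examples showing that these strengthenings are almost necessary. One of their conditions combines strong linkedness with a bound of two on the diameter. Theorem \ref{thm:graph} replaces linkedness by the absence of leaves, and the resulting condition on the graph is exact. The absence of leaves also appears in \citet{PRS2021}, for the domain of all preferences that are single-peaked on a graph, and in \citet{CRSSZ2022}, for no-restoration domains. From the latter paper we take the technique of comparing lotteries along the edges of the strong connectedness graph. There it is applied to rules that depend only on peaks, a property that we cannot assume.

\section{The Model}\label{sec:model}

There is a finite set $A$ of $m\ge 3$ alternatives. A preference $P$ is a linear order on $A$. We write $xPy$ if $P$ ranks $x$ above $y$, and $\tau(P)$ for the \emph{peak} of $P$, its first-ranked alternative. An \emph{upper contour set} of $P$ consists of its $k$ best alternatives, for some $k\ge 1$.

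A \emph{domain} $\D$ is a set of preferences, and $\D^x=\{P\in\D:\tau(P)=x\}$. We call $x$ a peak of $\D$ if $\D^x\neq\emptyset$. All domains are assumed to have at least two peaks, since otherwise unanimity leaves nothing to decide. A domain is \textbf{minimally rich} if every alternative is one of its peaks.

For $u\in\mathbb{R}^A$ and $B\subseteq A$, let $u(B)=\sum_{x\in B}u_x$. The lottery that selects $x$ for sure is $e_x$. A \emph{random social choice function} (RSCF) for $n\ge 2$ voters is a map $\varphi$ from profiles $\bP=(P_1,\dots,P_n)\in\D^n$ to lotteries over $A$.

\begin{definition}
An RSCF $\varphi$ is \textbf{unanimous} if $\varphi(\bP)=e_x$ whenever all voters have peak $x$. It is \textbf{strategy-proof} if
\[
\varphi(\bP)(U)\ \ge\ \varphi(P_i',\bP_{-i})(U)
\]
for every profile $\bP$, voter $i$, report $P_i'\in\D$ and upper contour set $U$ of $P_i$. A \textbf{rule} is an RSCF with both properties.
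\end{definition}

A \textbf{random dictatorship} is a rule of the form $\varphi(\bP)=\sum_i\eps_i\,e_{\tau(P_i)}$, with nonnegative weights $\eps_i$ that sum to one. The weights are unique because $\D$ has at least two peaks.

\begin{definition}
A domain is an \textbf{$n$-voter random dictatorship domain} if every $n$-voter rule on it is a random dictatorship. It is a \textbf{random dictatorship domain} if this holds for all $n\ge 2$.
\end{definition}

Finally, a rule \textbf{compromises} if at some profile it gives positive probability to an alternative that is no voter's peak. A random dictatorship never compromises.

\section{The Number of Voters}\label{sec:voters}

An $n$-voter random dictatorship domain retains this property for fewer voters, since a rule may ignore some of them. Our main result concerns the opposite direction.

\begin{theorem}\label{thm:ram}
The following two statements hold for every domain $\D$.
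\begin{itemize}
\item[\rm (i)] If $\D$ is a three-voter random dictatorship domain, then it is a random dictatorship domain.
\item[\rm (ii)] Suppose that some alternative is ranked first by one preference of $\D$ and last by another, as is the case when $\D$ is minimally rich. If $\D$ is a two-voter random dictatorship domain, then it is a random dictatorship domain.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:ram}. We describe here the step from two voters to three. Take a three-voter rule $\varphi$. When the other two voters report the same preference, voter $i$ obtains her peak with some fixed probability $\eps_i$. The difficulty is to show that $\eps_1+\eps_2+\eps_3=1$. For a majority-like rule, for instance, the sum would be zero.

One would like to fix the report of voter 3, take the share $\eps_3$ away from her peak, and hand it to voter 1. This preserves the incentives of voters 1 and 2. However, it produces a lottery only if the peak of voter 3 always receives at least $\eps_3$. Suppose that her peak is ranked last by a preference $W$. Its probability is then smallest when voters 1 and 2 both report $W$, and at that profile it equals $\eps_3$. The construction thus yields a two-voter rule, whose weights are $\eps_1+\eps_3$ and $\eps_2$.

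\begin{remark}
The hypothesis of part (ii) also holds on every domain that contains a preference and its reverse, whether or not the domain is minimally rich.
\end{remark}

If no peak is ever ranked last, the peak of voter 3 may receive less than $\eps_3$. The next result shows that this is a real obstacle.

\begin{theorem}\label{thm:ex}
There is a two-voter random dictatorship domain that is not a three-voter random dictatorship domain. It has $24$ preferences and three peaks.
\end{theorem}

The construction is in Appendix \ref{app:ex}. Each triple of preferences with distinct peaks is given its own compromise alternative, and certain triples are given two. In a triple of the latter kind, two of the voters can each secure a different compromise by misreporting, so truth-telling must deliver both. A three-voter rule can pay for the second compromise out of the probability of the third voter's peak. A two-voter rule has no such source, and this prevents it from compromising at all.

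\section{A Characterization and a Graph Criterion}\label{sec:char}

By Theorem \ref{thm:ram}, a minimally rich domain fails to be a random dictatorship domain in one of two ways. Either some two-voter rule compromises, or some two-voter rule divides probability between the peaks in proportions that vary with the profile. We introduce one condition for each, beginning with the second.

\begin{definition}\label{def:pair}
The \textbf{pair digraph} $\Gamma(\D)$ has the ordered pairs of distinct peaks of $\D$ as its vertices. Whenever $x,y,w$ are distinct peaks and some $P\in\D^x$ satisfies $yPw$, it has the arcs
\[
(y,w)\to(x,w)\qquad\text{and}\qquad (w,x)\to(w,y).
\]
We call $\Gamma(\D)$ \emph{irreducible} if each vertex can be reached from every other along a directed path.
\end{definition}

For the other condition, a \emph{test} is a quadruple $(P,P',R,U)$, where $P,P',R\in\D$ and $U$ is an upper contour set of $P$ that contains $\tau(P')$. It stands for the requirement that a voter with preference $P$, facing $R$, cannot raise the probability of $U$ by reporting $P'$. Given weights $\lambda\ge 0$ on the tests, extended by zero to all other quadruples, let
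\[
\Lambda_x(P,R)=\sum_{P'\in\D}\ \sum_{U\ni x}\big[\lambda(P',P,R,U)-\lambda(P,P',R,U)\big].
\]
Raising the probability of $x$ at $(P,R)$ tempts other types of voter 1 to report $P$, and it rewards the type $P$ for being truthful. The number $\Lambda_x(P,R)$ is the weighted difference between these effects. Let $L(P,R)=\Lambda(P,R)+\Lambda(R,P)$, which accounts for both voters.

\begin{definition}\label{def:bal}
A domain is \textbf{balanced} if there are weights $\lambda\ge 0$ such that, for all $P,R\in\D$ with distinct peaks $p$ and $r$,
\[
L_p(P,R)=L_r(P,R)<L_x(P,R)\qquad\text{for all }x\notin\{p,r\}.
\]
\end{definition}

\begin{theorem}\label{thm:char}
The following two statements hold.
\begin{itemize}
\item[\rm (i)] A minimally rich domain $\D$ is a random dictatorship domain if and only if $\Gamma(\D)$ is irreducible and $\D$ is balanced.
\item[\rm (ii)] Whether a domain, given as a list of preferences, is a random dictatorship domain can be decided in polynomial time. Minimal richness is not needed here.
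\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:char}. Linear programming duality shows that a domain is balanced exactly when no two-voter rule compromises. Theorem \ref{thm:ram} then turns a statement about two voters into one about all societies.

\begin{example}
Let $\D=\{(a\,b\,c),\ (b\,c\,a),\ (c\,a\,b)\}$. At a two-voter profile with distinct peaks, one voter ranks the other's peak second and can secure it by copying her report. No two-voter rule therefore compromises, and $\D$ is balanced. But no arc of $\Gamma(\D)$ leaves $(a,c)$, so $\D$ is not a random dictatorship domain.
\end{example}

\begin{remark}
If $\Gamma(\D)$ is not irreducible, then Lemma \ref{lem:pair} provides a deterministic non-dictatorial rule. Hence a minimally rich dictatorial domain is a random dictatorship domain if and only if it is balanced. Balancedness is thus exactly what the dictatorial domains in the counterexamples of \citet{CSZ2014} lack.
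\end{remark}

In applications one often knows only which alternatives can be exchanged at the top of a ranking. Following \citet{CSS2013}, distinct alternatives $x$ and $y$ are \textbf{strongly connected}, written $x\approx y$, if $\D$ contains preferences $(x\,y\,\cdots)$ and $(y\,x\,\cdots)$ that coincide from the third position on. These two preferences are \emph{witnesses} of $x\approx y$. Let $G(\D)$ be the graph on $A$ whose edges are the strongly connected pairs. A \emph{leaf} is a vertex with exactly one neighbour.

\begin{theorem}\label{thm:graph}
Let $G$ be a connected graph on $A$. Every domain $\D$ with $G(\D)=G$ is a random dictatorship domain if and only if $G$ has no leaf and its diameter is at most two.
\end{theorem}

The proof is in Appendix \ref{app:graph}. When the two peaks are adjacent, a two-voter rule divides all probability between them. The share of voter 1 cannot fall as this pair of peaks moves forward along a path. Without leaves, a counting argument shows that it cannot rise either. This excludes compromise between peaks at distance two. At distance three, one additional preference is enough to permit a compromise.

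\begin{example}
The five-cycle, the Petersen graph, and the complete bipartite graphs with at least two vertices on each side all guarantee random dictatorship, however the remaining positions of the preferences are filled. None of them is linked in the sense of \citet{ACS2003}, since none contains a triangle. A cycle of length six or more gives no such guarantee.
\end{example}

\section{Conclusion}\label{sec:conc}

Whether Gibbard's random dictatorship theorem holds on a domain is decided by two voters if the domain is minimally rich, and by three voters in general. The number three cannot be lowered. The reduction yields a characterization of minimally rich random dictatorship domains and an exact criterion in terms of strong connectedness. We leave open the corresponding criterion for the weaker notion of connectedness in \citet{ACS2003}, under which the two witnesses need not agree below the second position.

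\appendix
\section*{Appendix}

\section{Three Preliminary Lemmas}\label{app:prelim}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\rm (a)] Under a strategy-proof RSCF, the probability of a voter's peak does not change when she switches to another preference with that peak.
\item[\rm (b)] Partition the voters of a rule into $k\ge2$ groups, and let the members of each group report a common preference. The resulting $k$-voter RSCF is a rule.
\item[\rm (c)] If $g$ is a two-voter rule, then $g_x(P,R)=0$ whenever $\tau(R)\,P\,x$ or $\tau(P)\,R\,x$.
\item[\rm (d)] An $n$-voter random dictatorship domain is a $k$-voter random dictatorship domain for $2\le k\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply strategy-proofness in both directions to the set consisting of the peak. For (b), let the members of a group switch from their true preference to a misreport one at a time. No step raises the probability of an upper contour set of the true preference. For (c), note that each voter obtains the other's peak for sure by copying her report. For (d), extend a $k$-voter rule by adding voters who are ignored. The extension is a random dictatorship in which the added voters have weight zero.
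\end{proof}

Call a map $v:\D^n\to\mathbb{R}^A$ a \textbf{perturbation} if it satisfies the following conditions.
\begin{itemize}
\item[(V1)] $v(\bP)(A)=0$ for all $\bP$, and $v(\bP)=0$ if all voters have the same peak.
\item[(V2)] $v_x(\bP)\ge0$ if $x$ is no voter's peak at $\bP$.
\item[(V3)] $v(\bP)(U)\ge v(P_i',\bP_{-i})(U)$ whenever $U$ is an upper contour set of $P_i$ that contains $\tau(P_i')$.
\end{itemize}

\begin{lemma}\label{lem:pert}
If $\varphi$ is a rule and $\rho$ is a random dictatorship, then $\varphi-\rho$ is a perturbation. Conversely, if $v$ is a perturbation, then $\frac1n\sum_i e_{\tau(P_i)}+\eta\, v(\bP)$ defines a rule for all small $\eta>0$.
\end{lemma}

\begin{proof}
If $U$ contains both $\tau(P_i)$ and $\tau(P_i')$, a random dictatorship gives $U$ the same probability under the two reports. This gives (V3) for $\varphi-\rho$, and (V1) and (V2) are immediate.

For the converse, choose $\eta$ so that $\eta\,|v(\bP)(B)|\le\frac1{2n}$ for all $\bP$ and all $B\subseteq A$. By (V1) and (V2), the formula defines a unanimous RSCF. The incentive constraints with $\tau(P_i')\in U$ follow from (V3). If $\tau(P_i')\notin U$, misreporting lowers the first term by $\frac1n$ on $U$ and raises the second by at most $\frac1n$.
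\end{proof}

\begin{lemma}\label{lem:pair}
The two-voter rules that do not compromise are exactly the unanimous RSCFs of the form
\[
g(P,R)=\eps(x,y)\,e_x+\big(1-\eps(x,y)\big)\,e_y\qquad(P\in\D^x,\ R\in\D^y,\ x\ne y),
\]
where $\eps$ takes values in $[0,1]$ and is nondecreasing along the arcs of $\Gamma(\D)$. All of them are random dictatorships if and only if $\Gamma(\D)$ is irreducible.
\end{lemma}

\begin{proof}
Let $g$ be a rule that does not compromise. On $\D^x\times\D^y$, Lemma \ref{lem:basic}(a) shows that $g_x$ does not depend on $P$ and $g_y$ does not depend on $R$. Since $g_x+g_y=1$, both are constant, so $g$ has the displayed form.

Now take any unanimous $g$ of that form, and let voter 1 have $P\in\D^x$ and face a peak $w\neq x$. She cannot gain from a report with peak $x$, with peak $w$, or with a peak that she ranks below $w$. A report with peak $y\ne x$ such that $yPw$ satisfies her incentive constraints exactly when $\eps(y,w)\le\eps(x,w)$. The corresponding condition for voter 2 is $\eps(w,x)\le\eps(w,y)$. These inequalities are the arcs of $\Gamma(\D)$.

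If $\Gamma(\D)$ is irreducible, then $\eps$ is constant. Otherwise there is a nonempty proper set of vertices that no arc leaves, and its indicator function is a nonconstant solution.
\end{proof}

\section{Proof of Theorem \ref{thm:ram}}\label{app:ram}

We argue by induction on the number of voters. Let $n\ge3$, let $\D$ be an $(n-1)$-voter random dictatorship domain, and let $\varphi$ be an $n$-voter rule. The proof has two steps.
\begin{description}
\item[Step 1.] We assign a weight to each voter and show that the weights sum to one (Lemmas \ref{lem:four} and \ref{lem:three}). The hypothesis of part (ii) is used only here, and only for $n=3$.
\item[Step 2.] We show that $\varphi$ is the random dictatorship with these weights (Lemma \ref{lem:extend}).
\end{description}

By parts (b) and (d) of Lemma \ref{lem:basic}, any partition of the voters into $k$ groups, $2\le k\le n-1$, induces a random dictatorship. For a nonempty proper set $S$ of voters, let $\eps(S)$ be its weight under the partition into $S$ and its complement. Merging the other groups shows that $S$ has the same weight under every such partition in which it is a group. Put $\eps_i=\eps(\{i\})$.

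\begin{lemma}\label{lem:four}
If $n\ge4$, then $\sum_i\eps_i=1$.
\end{lemma}

\begin{proof}
The partition into $\{1\}$, $\{2\}$ and $\{3,\dots,n\}$ gives
\[
\eps_1+\eps_2=1-\eps(\{3,\dots,n\})=\eps(\{1,2\}).
\]
The partition into $\{1,2\}$ and singletons gives $\eps(\{1,2\})+\sum_{i\ge3}\eps_i=1$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $n=3$, and suppose that an alternative $q$ is ranked first by $Q\in\D$ and last by $W\in\D$. Then $\eps_1+\eps_2+\eps_3=1$.
\end{lemma}

\begin{proof}
The set $A\setminus\{q\}$ is an upper contour set of $W$. Applying strategy-proofness to voter 1 and then to voter 2, each with true preference $W$, we get
\[
\varphi_q(P,R,Q)\ \ge\ \varphi_q(W,R,Q)\ \ge\ \varphi_q(W,W,Q)\ =\ \eps_3
\]
for all $P,R\in\D$. Consequently
\[
g(P,R)=\varphi(P,R,Q)-\eps_3\,e_q+\eps_3\,e_{\tau(P)}
\]
is a lottery. The RSCF $g$ is strategy-proof, because each of the three terms satisfies the incentive inequalities. We have $g(P,P)=e_{\tau(P)}$, so $g$ is unanimous by Lemma \ref{lem:basic}(a). Hence $g$ is a random dictatorship. The alternative $\tau(W)\ne q$ has probability $\eps_1+\eps_3$ under $g(W,Q)$ and probability $\eps_2$ under $g(Q,W)$. These are the two weights of $g$, so they sum to one.
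\end{proof}

This completes Step 1.

\begin{lemma}\label{lem:extend}
If $\sum_i\eps_i=1$, then $\varphi(\bP)=\sum_i\eps_i\,e_{\tau(P_i)}$ for all $\bP$.
\end{lemma}

\begin{proof}
Let $v(\bP)=\varphi(\bP)-\sum_i\eps_i\,e_{\tau(P_i)}$, which is a perturbation by Lemma \ref{lem:pert}. Under the partition into $\{i,j\}$ and singletons, the group $\{i,j\}$ has weight $1-\sum_{k\ne i,j}\eps_k=\eps_i+\eps_j$. Therefore $v(\bP)=0$ whenever two voters report the same preference.

\medskip\noindent\textsc{Claim 1}: If $i\ne j$ and $U$ is an upper contour set of $P_i$ containing $\tau(P_j)$, then $v(\bP)(U)=0$.

\smallskip
Applying (V3) to voter $i$ with misreport $P_j$ gives $v(\bP)(U)\ge0$. Applying it to voter $j$ with true preference $P_i$ and misreport $P_j$ gives $0\ge v(\bP)(U)$. This proves the claim.

\medskip\noindent\textsc{Claim 2}: If $v(\bP)\ne0$, then the peaks at $\bP$ are distinct, and there is a voter $k$ with the following properties. The only negative coordinate of $v(\bP)$ is at $\tau(P_k)$. The coordinates at the other voters' peaks are zero. Moreover, $\tau(P_k)\,P_i\,\tau(P_l)$ whenever $i,k,l$ are distinct.

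\smallskip
Taking differences of consecutive upper contour sets in Claim 1, we obtain
\begin{equation}\label{eq:supp}
v_x(\bP)=0\quad\text{whenever }\tau(P_j)\,P_i\,x\text{ for some }i\ne j.
\end{equation}
If two voters shared a peak, \eqref{eq:supp} would leave at most one nonzero coordinate, contradicting (V1). By (V1) and (V2), some peak $\tau(P_k)$ has a negative coordinate. Then \eqref{eq:supp} implies $\tau(P_k)\,P_i\,\tau(P_l)$ for distinct $i,k,l$. For each $l\ne k$ such an $i$ exists, since $n\ge3$, and \eqref{eq:supp} gives $v_{\tau(P_l)}(\bP)=0$. The remaining coordinates are nonnegative by (V2). This proves the claim.

\medskip
We call this voter $k$ the \emph{payer} at $\bP$. Suppose that $v(\bP^*)\ne0$ for some $\bP^*$, and relabel the voters so that $n$ is not the payer there. From now on fix $P_n=P_n^*$, and define
\[
v'(P_1,\dots,P_{n-1})=\begin{cases}0&\text{if voter $n$ is the payer at }\bP,\\ v(\bP)&\text{otherwise.}\end{cases}
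\]

\noindent\textsc{Claim 3}: The map $v'$ is a perturbation for $n-1$ voters.

\smallskip
Conditions (V1) and (V2) follow from Claim 2. For (V3), let $i<n$, let $\bP'=(P_i',\bP_{-i})$, and let $U$ be an upper contour set of $P_i$ containing $\tau(P_i')$. The required inequality is immediate if $n$ is the payer at both $\bP$ and $\bP'$, or at neither.

Suppose that $n$ is the payer at $\bP'$ only. We need $v(\bP)(U)\ge0$. If $\tau(P_n)\in U$, this follows from Claim 1. Otherwise $v(\bP)(U)\ge v(\bP')(U)\ge0$, by (V3) and Claim 2.

Suppose that $n$ is the payer at $\bP$ only. We need $v(\bP')(U)\le0$. We may assume that $v(\bP')\ne0$, with payer $k\ne n$. If the peak of $k$ at $\bP'$ belongs to $U$, then $v(\bP')(U)=-v(\bP')(A\setminus U)\le0$. Otherwise $k\ne i$, and $V=\{x:x\,P_i\,\tau(P_k)\}$ is an upper contour set of $P_i$ that contains $U$. Since $n$ is the payer at $\bP$, Claim 2 gives $\tau(P_n)\in V$. Hence
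\[
v(\bP')(U)\ \le\ v(\bP')(V)\ \le\ v(\bP)(V)\ =\ 0,
\]
by Claim 2, (V3) and Claim 1 respectively. This proves the claim.

\medskip
By Claim 2, $v'(P_1^*,\dots,P^*_{n-1})=v(\bP^*)$ is positive at an alternative that is no voter's peak. Lemma \ref{lem:pert} therefore gives an $(n-1)$-voter rule that compromises, contrary to the induction hypothesis. Thus $v=0$.
\end{proof}

Lemmas \ref{lem:four} and \ref{lem:extend} pass from $n-1$ voters to $n$ for every $n\ge4$. Together with Lemma \ref{lem:basic}(d), this proves part (i). Lemmas \ref{lem:three} and \ref{lem:extend} pass from two voters to three, which proves part (ii). \qed

\section{Proof of Theorem \ref{thm:ex}}\label{app:ex}

We construct the domain and record four of its properties (Lemma \ref{lem:prop}). We then treat two voters (Lemma \ref{lem:two}) and three voters (Lemma \ref{lem:sigma}).

The peaks are $a,b,c$. In this section $(x,y,w)$ denotes an ordering of them. For each ordered pair $(x,y)$ and each $k\in\{0,1\}$ there are two preferences with peak $x$:
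\begin{itemize}
\item $B^k_{xy}$, which ranks the peaks in the order $x,y,w$;
\item $C^k_{xy}$, which ranks the peaks in the order $x,w,y$.
\end{itemize}
We first treat these $24$ symbols as names, and specify the full rankings below. We call $C^k_{xy}$ and $C^{1-k}_{yx}$ \emph{partners}. A \emph{triple} is a set of three preferences with distinct peaks. It is \emph{special} if it contains two partners, and \emph{ordinary} otherwise. A triple contains at most one pair of partners. The \emph{centre} of a special triple is the peak of its remaining member.

Besides $a,b,c$, the set $A$ contains one \emph{auxiliary} alternative $z_t^0$ for each ordinary triple $t$, and two auxiliary alternatives $z_t^0,z_t^1$ for each special triple $t$. The members of $t$ are the \emph{hosts} of $z_t^\ell$. A preference outside $t$ is a \emph{guest} of $z_t^\ell$ in the following two cases only.
\begin{itemize}
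\item[(G1)] It is $B^\ell_{xy}$, and $B^0_{yx}\in t$.
\item[(G2)] It is $C^k_{xy}$, and $t$ contains $B^k_{xy}$ and $C^{1-k}_{yx}$.
\end{itemize}
In case (G2) the triple $t$ is ordinary. A preference \emph{accepts} the auxiliary alternatives of which it is a host or a guest.

Each preference ranks its own peak first, then the auxiliary alternatives that it accepts, then the other two peaks in the prescribed order, and then everything else. The accepted alternatives are ordered as follows.
\begin{itemize}
\item $B^k_{xy}$ ranks those it hosts above those of which it is a guest.
\item $C^k_{xy}$ begins with the alternatives $z_t^k$ for which $t$ contains both $C^k_{xy}$ and its partner. Next come those of which it is a guest, and then the others that it hosts. The union of the first two groups is denoted by $H(C^k_{xy})$.
\end{itemize}
All comparisons left unspecified are arbitrary. This defines $\D$.\footnote{The $24$ rankings are distinct. Given $P$, complete it to a triple $t$ with two preferences of the form $B^1$. No other preference with the same peak as $P$ accepts $z_t^0$.}

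\begin{lemma}\label{lem:prop}
\begin{itemize}
\item[\rm (a)] If $t$ is special, a preference outside $t$ accepts at most one of $z_t^0,z_t^1$. It accepts neither if its peak is the centre of $t$.
\item[\rm (b)] Every alternative accepted by $B^0_{yx}$ is accepted by $B^0_{xy}$ or by $B^1_{xy}$.
\item[\rm (c)] Every alternative accepted by both $B^k_{xy}$ and $C^{1-k}_{yx}$ belongs to $H(C^k_{xy})$.
\item[\rm (d)] The sets $H(C^k_{xy})$ and $H(C^{1-k}_{yx})$ are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Only (G1) can apply to a special triple. If it does, then $B^0_{yx}$ is the member of $t$ that is not one of the partners, so the centre is $y$. The guest $B^\ell_{xy}$ has peak $x\ne y$ and is a guest of $z_t^\ell$ only.

(b) If $B^0_{yx}$ hosts $z_t^\ell$, then $B^\ell_{xy}$ is a host or a guest of it. If $B^0_{yx}$ is a guest, then $B^0_{xy}$ is a host, by (G1).

(c) Let both preferences accept $z_t^\ell$. Suppose first that $C^{1-k}_{yx}\in t$. Then $B^0_{yx}\notin t$, so $B^k_{xy}$ is not a guest and must be a host. By (G2), $C^k_{xy}$ is a guest, and $z_t^\ell\in H(C^k_{xy})$. Suppose instead that $C^{1-k}_{yx}$ is a guest. By (G2), $t$ contains $B^{1-k}_{yx}$ and $C^k_{xy}$, and $\ell=0$. Then $B^k_{xy}$ is not a host. To be a guest it would need both $k=\ell=0$ and $1-k=0$, so this case cannot occur.

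(d) If $z_t^\ell\in H(C^k_{xy})$, then $t$ contains the partner of $C^k_{xy}$. A common element of the two sets therefore comes from a triple containing both partners. Neither partner is then a guest, so we would need both $\ell=k$ and $\ell=1-k$.
\end{proof}

\begin{lemma}\label{lem:two}
Every two-voter rule $g$ on $\D$ is a random dictatorship.
\end{lemma}

\begin{proof}
Fix $x\neq y$. For $P\in\D^x$ and $R\in\D^y$, let
\[
\mu(P,R)=1-g_x(P,R)-g_y(P,R)\ge0.
\]
By Lemma \ref{lem:basic}(a), $g_x$ does not depend on $P$ and $g_y$ does not depend on $R$. Thus
\begin{equation}\label{eq:mod}
\mu(P,R)+\mu(P',R')=\mu(P,R')+\mu(P',R)
\end{equation}
for all $P,P'\in\D^x$ and $R,R'\in\D^y$. If $P$ is of the form $B_{xy}^k$ or $R$ is of the form $B_{yx}^k$, then by Lemma \ref{lem:basic}(c) the probability $\mu(P,R)$ lies entirely on auxiliary alternatives accepted by both $P$ and $R$.

\medskip\noindent\textsc{Claim 1}: $\mu(B^k_{xy},B^\ell_{yx})=0$ for all $k,\ell\in\{0,1\}$.

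\smallskip
Fix $k$, and put $P=C^k_{xy}$, $P'=B^k_{xy}$, $R=C^{1-k}_{yx}$ and $R'=B^{1-k}_{yx}$. The set $\{x\}\cup H(P)$ is an upper contour set of $P$, and $g_x(P,R)=g_x(P',R)$. Strategy-proofness and Lemma \ref{lem:prop}(c) give
\[
g(P,R)\big(H(P)\big)\ \ge\ g(P',R)\big(H(P)\big)\ =\ \mu(P',R).
\]
In the same way, $g(P,R)(H(R))\ge\mu(P,R')$. By Lemma \ref{lem:prop}(d) and \eqref{eq:mod},
\[
\mu(P,R)\ \ge\ \mu(P',R)+\mu(P,R')\ =\ \mu(P,R)+\mu(P',R').
\]
Hence $\mu(B^k_{xy},B^{1-k}_{yx})=0$ for both values of $k$. By \eqref{eq:mod}, the two remaining values sum to zero, so they vanish as well. This proves the claim.

\medskip\noindent\textsc{Claim 2}: $\mu(P,R)=0$ for all $P\in\D^x$ and $R\in\D^y$.

\smallskip
Let $Z_k$ be the set of alternatives accepted by $B^k_{xy}$, so that $\{x\}\cup Z_k$ is an upper contour set of $B^k_{xy}$. By Lemma \ref{lem:prop}(b), strategy-proofness and Claim 1,
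\[
\mu(P,B^0_{yx})\ \le\ \sum_{k=0}^1 g(P,B^0_{yx})(Z_k)\ \le\ \sum_{k=0}^1 g(B^k_{xy},B^0_{yx})(Z_k)\ =\ 0.
\]
Symmetrically, $\mu(B^0_{xy},R)=0$. The claim follows from \eqref{eq:mod} with $P'=B^0_{xy}$ and $R'=B^0_{yx}$.

\medskip
Thus $g$ does not compromise. All six orderings of the peaks occur in $\D$, so any two vertices of $\Gamma(\D)$ that agree in one coordinate are joined in both directions. Hence $\Gamma(\D)$ is irreducible, and Lemma \ref{lem:pair} applies.
\end{proof}

\begin{lemma}\label{lem:sigma}
Some three-voter rule on $\D$ compromises.
\end{lemma}

\begin{proof}
Define a symmetric map $\sigma:\D^3\to\mathbb{R}^A$ by
\[
\sigma(\bP)=\begin{cases}
e_x&\text{if at least two voters have peak }x,\\
e_{z_t^0}&\text{if the reports form an ordinary triple }t,\\
e_{z_t^0}+e_{z_t^1}-e_d&\text{if the reports form a special triple $t$ with centre }d.
\end{cases}
\]
By Lemma \ref{lem:pert}, it suffices to show that $\sigma(\bP)-\frac13\sum_ie_{\tau(P_i)}$ is a perturbation. Conditions (V1) and (V2) are clear, and (V3) amounts to the same inequality for $\sigma$.

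Let a voter have true preference $P\in\D^x$ and misreport $P'\ne P$, and let the others report $Q$ and $R$. Let $U$ be an upper contour set of $P$ containing $\tau(P')$. Write $s=\sigma(P,Q,R)(U)$ and $s'=\sigma(P',Q,R)(U)$. We must show that $s\ge s'$. This is trivial if $\tau(Q)=\tau(R)$, so assume that these peaks differ.

We first show that $s'\le1$. Otherwise $t'=\{P',Q,R\}$ is a special triple, and $U$ contains $z^0_{t'}$ and $z^1_{t'}$ but not the centre $d$. Then $P$ ranks both alternatives above a peak, so it accepts both. By Lemma \ref{lem:prop}(a), $P\in t'$, and hence $\tau(P')\ne x$. Since $x\in U$, we have $x\ne d$, so $P$ is one of the partners in $t'$. It therefore ranks $d$ second among the peaks. Thus $x$ is the only peak in $U$, contradicting $\tau(P')\in U$.

If $Q$ or $R$ has peak $x$, then $s=1$ and we are done. So let $t=\{P,Q,R\}$ be a triple. If $U$ contains a peak other than $x$, it contains everything that $P$ hosts. Then $s\ge1$ and we are done again.

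It remains to consider the case in which $x$ is the only peak in $U$. Here $\tau(P')=x$, the set $t'=\{P',Q,R\}$ is a triple not containing $P$, and $P$ accepts every auxiliary alternative in $U$.

If $Q$ and $R$ are partners, both triples have centre $x$. Lemma \ref{lem:prop}(a) then gives $s'=-1\le s$.

Otherwise neither triple has centre $x$, so $s$ and $s'$ count the auxiliary alternatives of $t$ and of $t'$ that lie in $U$. We may assume that $s'=1$, so that $P$ is a guest of some alternative $z\in U$ belonging to $t'$. If $P$ is of the form $B^k_{xy}$, it ranks $z_t^0$ above $z$. If $P=C^k_{xy}$, then by (G2) its partner is $Q$ or $R$. In that case $t$ is special and $P$ ranks $z_t^k$ above $z$. Either way $s\ge1$.
\end{proof}

Lemmas \ref{lem:two} and \ref{lem:sigma} prove the theorem. \qed

\section{Proof of Theorem \ref{thm:char}}\label{app:char}

\begin{lemma}\label{lem:dual}
A domain is balanced if and only if no two-voter rule on it compromises.
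\end{lemma}

\begin{proof}
Let $\mathcal V$ be the vector space of maps $v:\D^2\to\mathbb{R}^A$ that satisfy (V1) and $v(P,R)=v(R,P)$. For a test $\theta=(P,P',R,U)$, put
\[
\Delta_\theta(v)=v(P,R)(U)-v(P',R)(U).
\]
An element of $\mathcal V$ is a perturbation exactly when it satisfies (V2) and $\Delta_\theta(v)\ge0$ for all $\theta$. Collecting terms gives, for all $v\in\mathcal V$ and all weights $\lambda$,
\begin{equation}\label{eq:dual}
\sum_\theta\lambda(\theta)\Delta_\theta(v)=-\sum_{\{P,R\}}L(P,R)\cdot v(P,R).
\end{equation}
Here and below, $\{P,R\}$ ranges over unordered pairs of preferences with distinct peaks $p$ and $r$.

\medskip\noindent(\textbf{Only if}) Let $\lambda$ be as in Definition \ref{def:bal}, and let $g$ be a two-voter rule. By Lemma \ref{lem:pert},
\[
v(P,R)=\tfrac12\big[g(P,R)+g(R,P)\big]-\tfrac12\big[e_{\tau(P)}+e_{\tau(R)}\big]
\]
is a perturbation in $\mathcal V$. Since its coordinates sum to zero and $L_p=L_r$, equation \eqref{eq:dual} yields
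\[
\sum_{\{P,R\}}\ \sum_{x\notin\{p,r\}}\big[L_x(P,R)-L_p(P,R)\big]\,v_x(P,R)\ \le\ 0 .
\]
The brackets are positive and the coordinates $v_x(P,R)$ are nonnegative. All these coordinates therefore vanish, and $g$ does not compromise.

\medskip\noindent(\textbf{If}) Suppose that no two-voter rule compromises. By Lemma \ref{lem:pert}, the linear functional
\[
-\sum_{\{P,R\}}\ \sum_{x\notin\{p,r\}}v_x(P,R)
\]
vanishes on the cone of perturbations in $\mathcal V$. By Farkas' lemma, a linear functional that is nonnegative on a polyhedral cone is a nonnegative combination of the functionals that define the cone. Let $\lambda(\theta)$ be the coefficient of $\Delta_\theta$ in such a combination, and let $\kappa_x(P,R)$ be that of $v_x(P,R)$. By \eqref{eq:dual},
\[
\sum_{\{P,R\}}\Big[L(P,R)\cdot v(P,R)-\sum_{x\notin\{p,r\}}\big(1+\kappa_x(P,R)\big)v_x(P,R)\Big]=0
\]
for all $v\in\mathcal V$. The vectors $v(P,R)$ range independently over all vectors with sum zero, so for each pair the coefficient of $v_x(P,R)$ does not depend on $x$. That is, $L_p=L_r$ and $L_x=L_p+1+\kappa_x>L_p$ for $x\notin\{p,r\}$. Hence $\D$ is balanced.
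\end{proof}

By Lemmas \ref{lem:pair} and \ref{lem:dual}, $\D$ is a two-voter random dictatorship domain if and only if it is balanced and $\Gamma(\D)$ is irreducible. Part (i) now follows from Theorem \ref{thm:ram}(ii).

For part (ii), Theorem \ref{thm:ram}(i) reduces the question to three voters. The three-voter rules form a polytope with $m|\D|^3$ coordinates, described by $O(m|\D|^4)$ linear constraints with coefficients in $\{-1,0,1\}$. Fix $P,R\in\D$ with distinct peaks. Let $\eps_i(\varphi)$ be the probability of $\tau(P)$ when voter $i$ reports $P$ and the others report $R$. A rule $\varphi$ is a random dictatorship exactly when it satisfies the $m|\D|^3$ linear equations $\varphi(\bP)=\sum_i\eps_i(\varphi)\,e_{\tau(P_i)}$. Two linear programs determine whether one such equation holds on the whole polytope, and linear programs can be solved in polynomial time \citep{K1979}. \qed

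\section{Proof of Theorem \ref{thm:graph}}\label{app:graph}

\noindent(\textbf{Sufficiency}) Let $G(\D)=G$ have no leaf and diameter at most two. Then $\D$ is minimally rich, so by Theorem \ref{thm:ram}(ii) it is enough to consider a two-voter rule $g$. The witnesses of $x\approx y$ have the same upper contour sets of each size greater than one. Strategy-proofness therefore implies the following fact.
\begin{itemize}
\item[$(*)$] When a voter switches between the witnesses of $x\approx y$, no probability outside $\{x,y\}$ changes.
\end{itemize}

\noindent\textsc{Claim 1}: If $x\approx y$, there is a number $\eps(x,y)$ such that $g=\eps(x,y)e_x+(1-\eps(x,y))e_y$ on $\D^x\times\D^y$.

\smallskip
Let $P\in\D^x$ and $R\in\D^y$ be the witnesses, and put $\eps(x,y)=g_x(P,R)$. Take any $\tilde P\in\D^x$ and $\tilde R\in\D^y$. By Lemma \ref{lem:basic}(c), the lotteries $g(P,R)$, $g(P,\tilde R)$ and $g(\tilde P,R)$ are supported on $\{x,y\}$. By Lemma \ref{lem:basic}(a) they coincide. The same lemma gives
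\[
g_x(\tilde P,\tilde R)=g_x(P,\tilde R)=\eps(x,y)\quad\text{and}\quad g_y(\tilde P,\tilde R)=g_y(\tilde P,R)=1-\eps(x,y).
\]
This proves the claim.

\medskip\noindent\textsc{Claim 2}: If $x\approx y\approx w$ and $x\ne w$, then $\eps(x,y)=\eps(y,w)$, and $g$ gives probability only to $x$ and $w$ on $\D^x\times\D^w$.

\smallskip
Let $P\in\D^x$ be a witness of $x\approx y$, and let $R\in\D^w$ be a witness of $y\approx w$. By $(*)$ and Claim 1, for all $\tilde P\in\D^x$ and $\tilde R\in\D^w$,
\begin{equation}\label{eq:path}
\begin{aligned}
g_w(P,\tilde R)&=1-\eps(y,w), & g(P,\tilde R)(\{x,y\})&=\eps(y,w),\\
g_x(\tilde P,R)&=\eps(x,y), & g(\tilde P,R)(\{y,w\})&=1-\eps(x,y).
\end{aligned}
\end{equation}
In particular, $\eps(y,w)-\eps(x,y)=g_y(P,R)\ge0$.

Let $d(y)\ge2$ be the degree of $y$. Sum the numbers $[\eps(y,w)-\eps(x,y)]/(d(y)-1)$ over all $x\approx y\approx w$ with $x\ne w$. Each oriented edge appears with total coefficient $+1$ as $(y,w)$ and with total coefficient $-1$ as $(x,y)$. The sum is therefore zero, and so every term is zero.

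Return to the given path and write $\eps=\eps(x,y)=\eps(y,w)$. Since $\{w,y\}$ is an upper contour set of $R$,
\[
g(P,\tilde R)(\{w,y\})\le g(P,R)(\{w,y\})=1-\eps.
\]
By \eqref{eq:path}, this forces $g_y(P,\tilde R)=0$ and $g_x(P,\tilde R)=\eps$. Symmetrically, $g_w(\tilde P,R)=1-\eps$. Lemma \ref{lem:basic}(a) now gives $g(\tilde P,\tilde R)=\eps e_x+(1-\eps)e_w$. This proves the claim.

\medskip
Since the diameter is at most two, $g$ does not compromise. By Lemma \ref{lem:pair} it is described by a function $\eps$ on all ordered pairs of distinct alternatives.

\medskip\noindent\textsc{Claim 3}: The function $\eps$ is constant.

\smallskip
Fix $w$. By $(*)$, both $\eps(\cdot,w)$ and $\eps(w,\cdot)$ are constant on each component of $G-w$. Suppose that $G-w$ is disconnected. The diameter bound then makes $w$ adjacent to every other vertex, and the absence of leaves gives each component at least two vertices. For any $x,x'\ne w$ we can therefore choose a neighbour $y\notin\{x,x'\}$ of $w$. Claim 2 gives
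\[
\eps(x,w)=\eps(w,y)=\eps(x',w)\quad\text{and}\quad\eps(w,x)=\eps(y,w)=\eps(w,x').
\]
Thus, in every case, $\eps$ is unchanged when one coordinate changes. Since $m\ge3$, it is constant. Hence $g$ is a random dictatorship.

\medskip\noindent(\textbf{Necessity}) Fix an alternative $p$, to be chosen below. For each edge $\{x,y\}$ of $G$, take two preferences $(x\,y\,\cdots)$ and $(y\,x\,\cdots)$ that coincide from the third position on. If $p\notin\{x,y\}$, let them rank $p$ third. The resulting domain $\D_0$ satisfies $G(\D_0)=G$.

Suppose that $G$ has a leaf. Take $p$ to be that leaf, and let $s$ be its neighbour. We use the unique seconds argument of \citet{ACS2003}. Select the peak of voter 1 unless it is $p$, in which case select the alternative of $\{p,s\}$ that voter 2 prefers. This is a rule on $\D_0$, because every preference with peak $p$ ranks $s$ second. It selects $s$ when the peaks are $(p,s)$ and also when they are $(s,p)$, so it is not a random dictatorship.

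Suppose instead that two alternatives $p$ and $t$ are at distance at least three, so that $m\ge4$. Let $P^*$ rank $t$ first, a neighbour of $t$ second, and $p$ last. Then $P^*\notin\D_0$, and $\D=\D_0\cup\{P^*\}$ still satisfies $G(\D)=G$. Let $h(P)$ be the best alternative of $P$ other than $p$, and define
\[
g(P,R)=\begin{cases}\frac12e_{h(P)}+\frac12e_t&\text{if }R=P^*,\\[2pt] \frac12e_{\tau(P)}+\frac12e_{\tau(R)}&\text{otherwise.}\end{cases}
\]
This RSCF is unanimous, and voter 1 cannot manipulate it. Voter 2 cannot manipulate it when $\tau(P)\ne p$, since it then agrees with a random dictatorship.

Let $\tau(P)=p$, so that $s=h(P)$ is a neighbour of $p$. A voter 2 with preference $P^*$ does best by reporting it, since she ranks $t$ first and $p$ last. For a voter 2 with preference $R\in\D_0$, only the misreport $P^*$ needs checking. It replaces $\frac12e_p+\frac12e_{\tau(R)}$ by $\frac12e_s+\frac12e_t$. If $pRs$, she does not gain. If $sRp$, then $s$ is among her top two alternatives, because $p$ is among her top three. The top two are adjacent in $G$, while $t$ is neither equal nor adjacent to $s$. Hence $t$ is not among them, so $pRt$, and again she does not gain.

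Thus $g$ is a rule. It compromises on $s$ at $(P,P^*)$, so $\D$ is not a random dictatorship domain. \qed

\end{document}
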